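\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathsf{KK}}
\newcommand{\Cell}{\mathsf{Cell}}
\newcommand{\Mack}{\mathsf{Mac}}
\newcommand{\perm}{\mathsf{perm}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Cstar}{\mathrm{C}^*}
\newcommand{\boxpr}{\mathbin{\square}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{question*}{Question}

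\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem*{conv*}{Conventions}
\newtheorem*{related*}{Related work}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Equivariant Kasparov theory via matrices]{Equivariant Kasparov theory of finite groups\\ via matrices of vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group. Dell'Ambrogio proved that equivariant K-theory, as a functor from $\KK^G$ to Mackey modules over the representation Green functor, is fully faithful on the algebras $C(G/H)$, and he deduced a universal coefficient and a K\"unneth spectral sequence. We give a short proof. An equivariant matrix of finite-dimensional vector spaces is a Kasparov cycle with zero operator, and the Kasparov product of such cycles is matrix multiplication. This produces the Mackey module structure, and it reduces the theorem to the Yoneda lemma and two matrix identities. No induction functors or double cosets are used. Both spectral sequences are then derived directly, with all their convergence statements.
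\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When a finite group $G$ acts on a $\Cstar$-algebra $A$, the groups $K^H_0(A)$ for $H\leqslant G$ are linked by restriction, induction and conjugation maps, and each is a module over the representation ring of~$H$. Together they form a Mackey module $k(A)$ over the representation Green functor~$R$. Dell'Ambrogio~\cite{D} showed that this invariant governs the equivariant Kasparov theory of \emph{$G$-cell algebras}, the objects of the localizing subcategory $\Cell^G\subseteq \KK^G$ generated by the algebras~$C(G/H)$.

His main result, \cite[Thm.~4.9]{D}, is that $k$ is fully faithful on these generators. The proof builds $k(A)$ one subgroup at a time, checks the double coset formula on projective modules, and extends $k$ to $\KK^G$ by a universal property. It then compares two induction--restriction adjunctions, one for Kasparov categories and one for Mackey modules. Yet the algebras $C(G/H)$ are finite-dimensional.

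\begin{question*}
Can the theorem be proved by linear algebra, inside the one category~$\KK^G$?
\end{question*}

It can, in three steps. Let $\BB$ be the category of finite $G$-sets whose morphisms $X\to Y$ are the virtual equivariant $Y\times X$ matrices of vector spaces. First, Mackey modules are the additive functors on~$\BB$ (Lemma~\ref{lem:functors}). Second, a matrix is a Kasparov cycle, so that $X\mapsto C(X)$ is a tensor functor $\BB\to \KK^G$ (Lemma~\ref{lem:C}). Hence
\[
k(A)(X):=\KK^G(\CC, C(X)\otimes A)
\]
is a Mackey module, functorial in $A\in \KK^G$, with no axiom left to check. Third, the identity matrix is an element of $k(C(X))(X)$, and evaluation on it identifies both sides of the following bijection with $k(B)(X)$.

\begin{thm*}[Thm.~\ref{thm:main}]
For every finite $G$-set $X$ the Mackey module $kC(X)$ is projective, and for every $B\in\KK^G$ the map
\[
k\colon \KK^G(C(X),B)\longrightarrow \Hom_R(kC(X),kB)
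\]
is bijective. In particular, $k$ is fully faithful on $\{C(G/H): H\leqslant G\}$.
\end{thm*}

We also give complete proofs of the two spectral sequences \cite[Thms.~5.16 and~5.17]{D}. Write $k_*$ for the $\Z/2$-graded version of~$k$. Call a morphism $f$ a \emph{ghost} if $k_*f=0$, and let $\II^\infty$ consist of the morphisms that are composites of $n$ ghosts for every $n\geqslant 1$.

\begin{thm*}[Thms.~\ref{thm:UCT} and~\ref{thm:KT}]
There are right half-plane spectral sequences, natural in $A,B\in\KK^G$,
\begin{align*}
E_2^{p,q}=\Ext^p_R(k_*A,k_*B)_{-q}&\quad\Longrightarrow\quad \KK^G_{p+q}(A,B),\\
E^2_{p,q}=\Tor_p^R(k_*A,k_*B)_{q}&\quad\Longrightarrow\quad k_{p+q}(A\otimes B).
\end{align*}
Let $A$ be a $G$-cell algebra. Then the second converges strongly. The first converges conditionally, and strongly if $\KK^G(A,f)=0$ for all $f\in\II^\infty$. If $k_*A$ has a projective resolution of length~$m$, both vanish for $p>m$ and collapse at page~$m+1$.
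\end{thm*}

The second spectral sequence consists of Mackey modules. Its value at the one-point $G$-set computes $K^G_*(A\otimes B)$.

\begin{related*}
The theorems are Dell'Ambrogio's; only the route is offered as new. That a direct proof should exist is suggested in \cite[Rem.~4.14]{D}, where it is set aside because of the expected cost of matching the Kasparov product with Bouc's composition law. Our argument does without Lemmas 4.4, 4.7 and~4.8 and Propositions 3.9 and~4.5 of~\cite{D}, and without the two adjunctions mentioned above.

Later approaches are more general and use more structure. Green 2-functors~\cite{D2} derive Mackey module structures from 2-categorical axioms on induction and restriction. Bunke and D\"unzinger~\cite{BD} use parametrized $\infty$-categories to identify the bootstrap class with modules over a genuine $G$-ring spectrum. This is a finer result than ours; it takes as input an enhancement of the categories $\KK^H$, both adjoints of restriction, base change and the projection formula. Meyer and Nadareishvili~\cite{MNa} quote the theorem from~\cite{D}.

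The ingredients used here have precedents. Multiplying equivariant matrices of vector spaces is Lusztig's convolution~\cite{L}. Lemma~\ref{lem:functors} is a special case of a theorem of Bouc \cite[Thm.~3.3.5]{Bouc}, which we reprove. For invariant matrices of integers, the compatibility with the Kasparov product in Lemma~\ref{lem:C} is due to Cuntz, Echterhoff and Li; see \cite[Lemma~5.21]{E}. The self-duality of $C(G/H)$ is derived from the adjunctions in \cite[Lemma~2.8]{D} and made explicit in \cite[\S3]{Bu}. Section~\ref{sec:ss} uses the standard methods of Christensen~\cite{Ch} and Meyer~\cite{M}, written out for the case at hand.
\end{related*}

\begin{conv*}
The finite group $G$ is fixed, and our $k$ and $R$ are the $k^G$ and $R^G$ of~\cite{D}. All $G$-sets are finite, all $\Cstar$-algebras are complex and separable, and $\pt=G/G$. Morphisms are composed from right to left, also in~$\KK^G$. Result numbers in~\cite{D} refer to the preprint of 2011.
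\end{conv*}

\section{Recollections on the Kasparov category}

We use three standard facts.

\smallskip
\noindent\textbf{(K1)} The category $\KK^G$ is triangulated, its shift satisfies $[2]\cong \mathrm{id}$, and countable $\Cstar$-direct sums are coproducts. Split extensions of algebras become direct sums. The spatial tensor product is a symmetric monoidal structure with unit~$\CC$, and it preserves triangles and countable coproducts in each variable. See \cite[\S2]{K} and~\cite{MN1}.

\smallskip
\noindent\textbf{(K2)} Let $E$ be a countably generated $G$-equivariant Hilbert $B$-module on which $A$ acts equivariantly by compact operators. Then $(E,0)$ is a Kasparov cycle. Its class $[E]\in\KK^G(A,B)$ is additive in~$E$, a $*$-homomorphism $A\to B$ has class~$[B]$, and
\[
[F]\circ[E]=[E\otimes_B F],\qquad [E]\otimes[E']=[E\otimes E'].
\]
This follows from the definition of the Kasparov product \cite[\S2]{K}, whose connection and positivity conditions hold trivially when all operators are zero.

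\smallskip
\noindent\textbf{(K3)} The group $\KK^G(\CC,A)$ is the equivariant K-group $K^G_0(A)$. For unital~$A$, this means that $E\mapsto[E]$ identifies it with the Grothendieck group of $G$-equivariant finitely generated projective $A$-modules; such a module has an invariant inner product, unique up to isomorphism. For all~$A$ we have $K_0^G(A)\cong K_0(A\rtimes G)$ naturally, by the Green--Julg theorem. See \cite[\S\S11 and~20]{Bl} and \cite[Ch.~2]{P}. Consequently $K^G_0$ has countable values and preserves countable sums, and $K^G_1(A)=0$ if $A$ is finite-dimensional.

\section{Mackey modules and matrices}

This section is purely algebraic.

\subsection{The $G$-set picture}
A \emph{bundle} on a $G$-set $X$ is a family $(V_x)_{x\in X}$ of finite-dimensional complex vector spaces with a $G$-action by linear maps $g\colon V_x\to V_{gx}$. Let $R(X)$ be the Grothendieck ring of bundles on~$X$, so that $R(G/H)$ is the representation ring of~$H$. A $G$-map $f\colon X\to Y$ acts by
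\[
(f^*W)_x=W_{f(x)},\qquad (f_*V)_y=\bigoplus_{f(x)=y}V_x .
\]
This is the representation Green functor. A \emph{Mackey module} $M$ over it consists of an $R(X)$-module $M(X)$ for each~$X$ and of additive maps $f_*$ and $f^*$, covariantly and contravariantly functorial in~$f$, such that:
\begin{enumerate}
\item[(M1)] the maps induced by the two inclusions exhibit $M(X\sqcup Y)$ as the direct sum of $M(X)$ and $M(Y)$;
\item[(M2)] $h^*f_*=s_*t^*$ whenever $Z\xleftarrow{s}S\xrightarrow{t}X$ is the pull-back of $Z\xrightarrow{h}Y\xleftarrow{f}X$;
\item[(M3)] $f^*(r\cdot m)=f^*r\cdot f^*m$, \ $f_*(f^*r\cdot m)=r\cdot f_*m$ \ and \ $f_*(r\cdot f^*m)=f_*r\cdot m$.
\end{enumerate}
Morphisms commute with all $f_*$, $f^*$ and~$r$. We write $R\textrm{-}\Mack$ for this category and $\Hom_R$ for its morphism groups. Evaluating on the orbits $G/H$ gives the equivalent definition in terms of subgroups \cite[Ch.~1--2]{Bouc}.

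\subsection{The category of matrices}
Let $\BB$ have the $G$-sets as objects, and put $\BB(X,Y):=R(Y\times X)$. We view a bundle on $Y\times X$ as a matrix $(V_{y,x})$, and we define composition and tensor product by
\[
(W\circ V)_{z,x}=\bigoplus_{y}W_{z,y}\otimes V_{y,x},
\qquad
(V\otimes V')_{(y,y'),(x,x')}=V_{y,x}\otimes V'_{y',x'} .
\]
For a $G$-map $f\colon X\to Y$, let $f_*\in\BB(X,Y)$ be the matrix with entries $\CC$ on the graph of~$f$ and $0$ elsewhere, and let $f^*\in\BB(Y,X)$ be its transpose. For $r\in R(X)$, let $\langle r\rangle\in\BB(X,X)$ be the diagonal matrix with diagonal~$r$.

Just as for matrices of numbers, $\BB$ is an additive symmetric monoidal category. On objects the sum is~$\sqcup$ and the tensor product is~$\times$, and the constraints are the graphs of the usual bijections. The identity matrix $1_X\in R(X\times X)$ can also be read as a column $\delta_X\colon \pt\to X\times X$ or as a row $\varepsilon_X\colon X\times X\to\pt$. Multiplying out gives
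\begin{equation}\label{eq:zigzag}
(\varepsilon_X\otimes 1_X)(1_X\otimes\delta_X)=1_X=(1_X\otimes\varepsilon_X)(\delta_X\otimes 1_X).
\end{equation}

\begin{lemma}\label{lem:functors}
Mackey modules are the same as additive functors $\BB\to\Ab$, the operations $f_*$, $f^*$ and $r$ being the images of the matrices $f_*$, $f^*$ and~$\langle r\rangle$.
\end{lemma}

\begin{proof}
The matrices $f_*$ and $f^*$ are functorial in~$f$, and $r\mapsto\langle r\rangle$ is a ring homomorphism. The axioms already hold in~$\BB$: (M1) is block decomposition, both sides of (M2) have the entry $\CC$ where $h(z)=f(x)$ and $0$ elsewhere, and (M3) reads
\[
f^*\langle r\rangle=\langle f^*r\rangle f^*,\qquad
f_*\langle f^*r\rangle=\langle r\rangle f_*,\qquad
f_*\langle r\rangle f^*=\langle f_*r\rangle .
\]
So an additive functor gives a Mackey module. Every $v\in\BB(X,Y)$ factors as $p_*\langle v\rangle q^*$, where $p$ and $q$ are the projections of $Y\times X$. Hence a functor is determined by its module, and natural transformations are exactly the module maps.

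Conversely, given a Mackey module $M$, put $M(v)m:=p_*(v\cdot q^*m)$. For a $G$-map $(a,b)\colon S\to Y\times X$ and $r\in R(S)$, the last formula of (M3) gives
\begin{equation}\label{eq:span}
M\big((a,b)_*r\big)m=a_*(r\cdot b^*m).
\end{equation}
Thus $M$ sends $f_*$, $f^*$ and $\langle r\rangle$ to the given operations, and identities to identities. For $w\in\BB(Y,Z)$, let $a,s,t,b$ be the projections of $Z\times Y\times X$ to $Z$, $Z\times Y$, $Y\times X$ and~$X$. By (M2) and (M3),
\[
M(w)M(v)m=a_*(s^*w\cdot t^*v\cdot b^*m).
\]
This equals $M(w\circ v)m$ by \eqref{eq:span}, because $w\circ v=(a,b)_*(s^*w\cdot t^*v)$.
\end{proof}

So $R\textrm{-}\Mack$ is abelian, with exactness and sums computed objectwise. Put $R_X:=\BB(X,-)=R(-\times X)$. By the Yoneda lemma, evaluation on $1_X$ is a bijection
\begin{equation}\label{eq:yoneda}
\Hom_R(R_X,M)\cong M(X).
\end{equation}
In particular $R_X$ is projective.

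\subsection{The tensor product}\label{subsec:tensor}
The tensor product $M\boxpr N$ of Mackey modules over $R$ is characterized as follows: $-\boxpr N$ is left adjoint to the functor that takes $L$ to the module $Y\mapsto\Hom_R(N,L(Y\times-))$; see \cite[\S\S6.5--6.6]{Bouc}. In the language of Lemma~\ref{lem:functors} it is Day convolution~\cite{Day}: a morphism $M\boxpr N\to L$ is a family of biadditive maps
\[
M(Y)\times N(Z)\longrightarrow L(Y\times Z)
\]
natural in $Y,Z\in\BB$. Thus $\boxpr$ is symmetric and preserves colimits in each variable. Applying the Yoneda lemma twice gives an isomorphism $R_X\boxpr R_{X'}\cong R_{X\times X'}$, characterized by $(1_X,1_{X'})\mapsto 1_{X\times X'}$.

\section{Equivariant K-theory as a functor on matrices}

\subsection{Matrices as Kasparov cycles}
Let $V$ be a bundle on $Y\times X$. Choose an invariant Hermitian metric on it; by polar decomposition, the choice is unique up to unitary isomorphism. Then $\Gamma V:=\bigoplus_{y,x}V_{y,x}$ is a finite-dimensional equivariant Hilbert $C(Y)$-module, on which $C(X)$ acts through the index~$x$. Put
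\[
C(V):=[\Gamma V]\in\KK^G(C(X),C(Y))
\]
and extend additively to $\BB(X,Y)$.

\begin{lemma}\label{lem:C}
This defines an additive symmetric monoidal functor $C\colon\BB\to\KK^G$, and $C\colon \BB(\pt,X)\to\KK^G(\CC,C(X))$ is bijective for every~$X$.
\end{lemma}

\begin{proof}
Identify $C(X)\otimes C(X')$ with $C(X\times X')$. We have
\[
\Gamma V\otimes_{C(Y)}\Gamma W=\bigoplus_{z,y,x}V_{y,x}\otimes W_{z,y}\cong\Gamma(W\circ V),
\qquad
\Gamma V\otimes\Gamma V'\cong\Gamma(V\otimes V').
\]
So $C$ preserves composition and tensor products, by (K2). It sends the graph of a bijection to the class of the corresponding $*$-isomorphism, so it preserves identities and constraints. The last claim is (K3) for the algebra $C(X)$, whose equivariant finitely generated projective modules are the bundles on~$X$.
\end{proof}

\begin{defi}\label{def:k}
For $A\in\KK^G$, let $k(A)$ be the additive functor
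\[
\BB\longrightarrow\Ab,\qquad X\longmapsto\KK^G(\CC,C(X)\otimes A).
\]
\end{defi}

By Lemma~\ref{lem:functors} we obtain a functor $k\colon\KK^G\to R\textrm{-}\Mack$. By (K1) and (K3) it is homological, preserves countable sums and has countable values. We check in \S\ref{subsec:compare} that it is the functor of~\cite{D}.

\subsection{Full faithfulness}
We can now prove the main theorem.

\begin{thm}\label{thm:main}
For every $G$-set $X$ we have $kC(X)\cong R_X$, and for every $B\in\KK^G$ the map
\[
k\colon\KK^G(C(X),B)\longrightarrow\Hom_R(kC(X),kB)
\]
is bijective. In particular, $k$ is fully faithful on $\{C(G/H):H\leqslant G\}$.
\end{thm}

\begin{proof}
Write $\delta=C(\delta_X)$ and $\varepsilon=C(\varepsilon_X)$. Lemma~\ref{lem:C} gives a bijection
\[
R_X(Y)=\BB(\pt,Y\times X)\cong\KK^G(\CC,C(Y)\otimes C(X))=kC(X)(Y).
\]
It is natural in $Y\in\BB$ because $C$ is monoidal, and it sends $1_X$ to~$\delta$. By \eqref{eq:yoneda}, evaluation on $\delta$ is therefore a bijection $\Hom_R(kC(X),kB)\to kB(X)$. Its composite with $k$ is
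\begin{equation}\label{eq:duality}
\KK^G(C(X),B)\longrightarrow\KK^G(\CC,C(X)\otimes B),\qquad \varphi\longmapsto(1\otimes\varphi)\circ\delta .
\end{equation}
By \eqref{eq:zigzag}, this has the inverse $\xi\mapsto(\varepsilon\otimes 1_B)\circ(1_{C(X)}\otimes\xi)$.
\end{proof}

The theorem has a consequence that we shall use twice.

\begin{cor}\label{cor:cover}
Every submodule $M\subseteq kB$ is the image of $k(\varphi)$ for some morphism $\varphi\colon Q\to B$, where $Q$ is a countable sum of algebras~$C(G/H)$.
\end{cor}

\begin{proof}
Take one summand for each element of each $M(G/H)$, and use \eqref{eq:duality}.
\end{proof}

\subsection{Compatibility with tensor products}
The exterior Kasparov product, followed by a permutation of the factors, gives maps $kA(Y)\times kB(Z)\to k(A\otimes B)(Y\times Z)$. They are natural in $Y,Z\in\BB$ and in $A,B\in\KK^G$, so they define a natural map
\[
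\mu\colon kA\boxpr kB\longrightarrow k(A\otimes B).
\]

\begin{prop}\label{prop:tensor}
The map $\mu$ is invertible for $A=C(X)$ and every~$B$.
\end{prop}

\begin{proof}
If $B=C(X')$, then $\mu$ sends $(C(\delta_X),C(\delta_{X'}))$ to $C(\delta_{X\times X'})$, so it is the isomorphism $R_X\boxpr R_{X'}\cong R_{X\times X'}$ of \S\ref{subsec:tensor}. The claim follows for countable sums of such~$B$. In general, Corollary~\ref{cor:cover} provides morphisms $Q_1\to Q_0\to B$, with $Q_0$ and $Q_1$ such sums, for which $kQ_1\to kQ_0\to kB\to0$ is exact. The source and the target of $\mu$ are obtained from $kB$ by the right exact functors $M\mapsto R_X\boxpr M$ and $M\mapsto M(-\times X)$. So the claim passes from $Q_0$ and $Q_1$ to~$B$.
\end{proof}

Let $\perm^G\subseteq\KK^G$ be the full subcategory of the algebras~$C(X)$. We recover \cite[Thm.~4.11]{D}, together with an explicit model for $\perm^G$.

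\begin{cor}
The functor $k$ restricts to a tensor equivalence from $\perm^G$ to the full subcategory of the modules~$R_X$. The functor $C\colon\BB\to\perm^G$ is also a tensor equivalence.
\end{cor}

\begin{proof}
The map $\mu$ is associative, unital and symmetric, as the exterior product is. So the first claim follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:tensor}. For $v\in\BB(X,Y)$, the bijection \eqref{eq:duality} sends $C(v)$ to the image under $C$ of $(1\otimes v)\delta_X\in\BB(\pt,X\times Y)$, which is the transpose of~$v$. Hence $C$ is fully faithful by Lemma~\ref{lem:C}.
\end{proof}

\subsection{The subgroup picture}\label{subsec:compare}
It remains to read Definition~\ref{def:k} on orbits. Restricting the action to $H$ and evaluating at the base point $o\in G/H$ gives a map
\[
kA(G/H)\longrightarrow\KK^H(\CC,A)=K^H_0(A),
\]
natural in $A\in\KK^G$. We claim that it is bijective, and that it turns our operations into the usual ones, which define the functor of \cite[\S4.3]{D}. By split exactness for the unitization, we may assume that $A$ is unital.

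By (K3), $kA(X)$ is then the Grothendieck group of families $(E_x)_{x\in X}$ of finitely generated projective $A$-modules with an action $g\colon E_x\to E_{gx}$ such that $g(ea)=g(e)g(a)$. A family on $G/H$ is the same as an $H$-equivariant module~$E_o$, from which it is recovered as $G\times_HE_o$. This proves bijectivity. By (K2), a matrix $V$ acts by $(VE)_y=\bigoplus_xV_{y,x}\otimes E_x$. So $R(G/H)$ acts by tensoring with representations of~$H$. For the projection $f\colon G/L\to G/H$, the module $(f^*E)_o$ is $E_o$ with its action restricted to~$L$, and $(f_*E)_o=\bigoplus_{hL\in H/L}hE_o$ is the induced module. Finally, pull-back along the bijection $G/gHg^{-1}\to G/H$ with $o\mapsto go$ replaces $E_o$ by its conjugate~$gE_o$. This proves the claim.

\section{The spectral sequences for $G$-cell algebras}\label{sec:ss}

Both spectral sequences come from one tower over~$A$. Put $k_nA:=k(A[-n])$ and $\KK^G_n(A,B):=\KK^G(A,B[-n])$; these depend only on $n\in\Z/2$. For $\Z/2$-graded Mackey modules, put
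\[
\Hom_R(M,N)_q=\bigoplus_{i\in\Z/2}\Hom_R(M_i,N_{i+q}),\qquad
(M\boxpr N)_q=\bigoplus_{i\in\Z/2}M_i\boxpr N_{q-i},
\]
and let $\Ext^p_R(M,N)_q$ and $\Tor^R_p(M,N)_q$ be the derived functors in~$M$.

\subsection{Free objects and towers}
Call $P\in\KK^G$ \emph{free} if it is a countable sum of shifts of algebras~$C(X)$. Since $k_1C(X)=0$ by (K3), Theorem~\ref{thm:main} and Proposition~\ref{prop:tensor} show that for free $P$ the module $k_*P$ is projective and the natural maps
\begin{equation}\label{eq:free}
\KK^G_q(P,B)\longrightarrow\Hom_R(k_*P,k_*B)_q,\qquad
(k_*P\boxpr k_*B)_q\longrightarrow k_q(P\otimes B)
\end{equation}
are invertible. In particular, every ghost with free source is zero.

By Corollary~\ref{cor:cover}, every object receives a morphism from a free object that is surjective on~$k_*$. Starting from $N_0=A$, we can therefore choose distinguished triangles
\begin{equation}\label{eq:tower}
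P_s[s]\xrightarrow{\ \pi\ }N_s\xrightarrow{\ \iota\ }N_{s+1}\xrightarrow{\ \partial\ }P_s[s+1]\qquad(s\geqslant0)
\end{equation}
with $P_s$ free and $\iota$ a ghost. We call this a \emph{tower} over~$A$. The functor $k_*$ turns these triangles into short exact sequences, which splice to a projective resolution $k_*P_\bullet\to k_*A$ with differentials induced by~$\partial\pi$.

A morphism $f\colon A\to A'$ extends to any two given towers. Indeed, given $N_s\to N'_s$, the composite $P_s[s]\to N'_s\to N'_{s+1}$ is a ghost and so vanishes. We get a lift $P_s\to P'_s$, and then a morphism of triangles. The resulting map of resolutions covers $k_*f$, so it is unique up to chain homotopy. The spectral sequences below are therefore independent of the tower and functorial from the second page on, as are the filtrations of their targets.

\begin{lemma}\label{lem:telescope}
If $A\in\Cell^G$, then $1-\iota\colon\bigoplus_sN_s\to\bigoplus_sN_s$ is invertible.
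\end{lemma}

\begin{proof}
This morphism induces the identity on~$k_*$. Its cone $T$ thus lies in $\Cell^G$ and has $k_*T=0$. By \eqref{eq:free}, $\KK^G_*(-,T)$ vanishes on the generators of $\Cell^G$, hence on~$T$. So $T=0$.
\end{proof}

Let $\II^n$ be the class of composites of $n$ ghosts, so that $\II^\infty=\bigcap_n\II^n$. An object $A$ is \emph{$\II^\infty$-projective} if $\KK^G(A,f)=0$ for all $f\in\II^\infty$. Equivalently, every morphism in $\II^\infty$ with source $A$ is zero. Such objects are closed under shifts, countable sums and retracts. The next lemma is needed only for the strong convergence in Theorem~\ref{thm:UCT}.

\begin{lemma}\label{lem:infty}
If $A$ is $\II^\infty$-projective, then so is every~$N_s$.
\end{lemma}

\begin{proof}
By induction it suffices to treat~$N_1$. Let $\mathcal F$ be the class of objects built from free ones by finitely many cones. For each $T\in\mathcal F$ there is an $n$ with $\II^n(T,-)=0$. Indeed, if $T'\to T\to T''$ is part of a distinguished triangle and the exponents $a$ and $b$ work for $T'$ and~$T''$, then a composite of $a$ ghosts out of $T$ factors through~$T''$, and $b$ further ghosts kill it. So the objects of $\mathcal F$ are $\II^\infty$-projective.

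Let $T_n\to A$ be the fibre of $A\to N_n$. By the octahedral axiom, $T_n\in\mathcal F$. Consider $\alpha\colon\bigoplus_nT_n\to A$. The morphism from $A$ to the cone of $\alpha$ factors through every~$N_n$, so it lies in $\II^\infty$ and vanishes. Hence $\alpha$ has a section~$\sigma$.

Let $T_n\to U_n$ be the first step of a tower over~$T_n$, so that $U_n\in\mathcal F$, and let $\tau$ be the sum of these morphisms. Both $\tau$ and $\iota\colon A\to N_1$ are ghosts with free fibre, so every ghost with the same source factors through them. Write $\tau\sigma=u\iota$ and $\iota\alpha=v\tau$. Then $vu\iota=\iota\alpha\sigma=\iota$, so $1-vu$ factors through $P_0[1]$. Thus $N_1$ is a retract of $P_0[1]\oplus\bigoplus_nU_n$.
\end{proof}

\subsection{The universal coefficient spectral sequence}
We use Boardman's terminology~\cite{Bo}. The spectral sequence of an exact couple built on a sequence $\cdots\to D^1\to D^0$ converges \emph{conditionally} to $D^0$ if $\varprojlim D^s=\varprojlim^1D^s=0$. A spectral sequence converges \emph{strongly} if the filtration of its target is exhaustive, Hausdorff and complete, with associated graded~$E_\infty$.

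\begin{thm}\label{thm:UCT}
There is a cohomologically indexed right half-plane spectral sequence, natural in $A,B\in\KK^G$,
\[
E_2^{p,q}=\Ext^p_R(k_*A,k_*B)_{-q}\quad\Longrightarrow\quad\KK^G_{p+q}(A,B).
\]
It converges conditionally if $A\in\Cell^G$, and strongly if $A$ is also $\II^\infty$-projective. If $k_*A$ has a projective resolution of length~$m\geqslant1$, then $E_2^{p,q}=0$ for $p>m$ and $E_{m+1}=E_\infty$.
\end{thm}

\begin{proof}
Apply $\KK^G_*(-,B)$ to \eqref{eq:tower}. This gives an exact couple with $D^s=\KK^G_*(N_s,B)$ and, by \eqref{eq:free},
\[
E_1^{p,q}=\KK^G(P_p[p],B[p+q])\cong\Hom_R(k_*P_p,k_*B)_{-q}.
\]
Up to sign, $d_1$ is induced by the differential of $k_*P_\bullet$, so $E_2$ is as stated. The last claim follows, since $d_r$ raises $p$ by~$r$.

Let $A\in\Cell^G$. By Lemma~\ref{lem:telescope}, $1-\iota^*$ is invertible on $\prod_sD^s$. Its kernel and cokernel are $\varprojlim D^s$ and $\varprojlim^1D^s$, so the convergence is conditional. The filtration $F^s=\im(D^s\to D^0)$ is exhaustive since $F^0=D^0$. It is complete since $\varprojlim^1F^s$ is a quotient of $\varprojlim^1D^s=0$.

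If $A$ is also $\II^\infty$-projective, Lemma~\ref{lem:infty} gives $\bigcap_{r\geqslant s}\im(D^r\to D^s)=0$ for every~$s$. For $s=0$ this says that the filtration is Hausdorff. The permanent cycles in $E_1^s$ are the elements that $\partial^*$ maps into $\bigcap_{r>s}\im(D^r\to D^{s+1})=0$, so they form the subgroup $\ker\partial^*=\pi^*D^s$. The boundaries form the subgroup $\pi^*\ker(D^s\to D^0)$. Hence
\[
E^s_\infty\cong D^s/\big(\iota^*D^{s+1}+\ker(D^s\to D^0)\big)\cong F^s/F^{s+1}.\qedhere
\]
\end{proof}

\subsection{The K\"unneth spectral sequence}

\begin{thm}\label{thm:KT}
There is a homologically indexed right half-plane spectral sequence of Mackey modules, natural in $A,B\in\KK^G$,
\[
E^2_{p,q}=\Tor^R_p(k_*A,k_*B)_q\quad\Longrightarrow\quad k_{p+q}(A\otimes B).
\]
If $A\in\Cell^G$ it converges strongly, and its value at $\pt$ converges strongly to $K^G_*(A\otimes B)$. If $k_*A$ has a projective resolution of length~$m\geqslant1$, then $E^2_{p,q}=0$ for $p>m$ and $E^{m+1}=E^\infty$.
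\end{thm}

\begin{proof}
Apply $k_*(-\otimes B)$ to \eqref{eq:tower}. This gives an exact couple with $D_s=k_*(N_s\otimes B)$ and, by \eqref{eq:free},
\[
E^1_{p,q}=k_{p+q}(P_p[p]\otimes B)\cong(k_*P_p\boxpr k_*B)_q.
\]
As before, this identifies $E^2$ and implies the last claim.

Let $A\in\Cell^G$. By Lemma~\ref{lem:telescope}, $1-\iota_*$ is invertible on $\bigoplus_sD_s$, so its cokernel $\varinjlim D_s$ vanishes. Thus every element of every $D_s$ is killed by a power of~$\iota_*$. The filtration $F_s=\ker(D_0\to D_{s+1})$ is therefore exhaustive, and it is Hausdorff and complete since $F_{-1}=0$. For the same reason, the boundaries in $E^1_s$ form the submodule
\[
\bigcup_{r>s}\partial_*\ker(D_{s+1}\to D_r)=\partial_*D_{s+1}=\ker\pi_* .
\]
The permanent cycles form the submodule $\pi_*^{-1}\im(D_0\to D_s)$. Hence
\[
E^\infty_s\cong\im(D_0\to D_s)\cap\ker(D_s\to D_{s+1})\cong F_s/F_{s-1}.
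\]
All these constructions commute with evaluation at~$\pt$.
\end{proof}

\begin{remark}
The universal property of $k_*$ established in~\cite{D} also follows. By \cite[Thm.~57]{MN2}, a stable homological functor $F$ from an idempotent complete triangulated category to an abelian category with enough projectives is universal among those that vanish on $\ker F$, provided that every projective is isomorphic to $FP$ for some $P$ such that $F$ is bijective on morphisms out of~$P$. Take for $F$ the functor $k_*$ with values in countable graded modules. A countable projective is a summand of $k_*P$ with $P$ free. The corresponding idempotent lifts to $P$ by \eqref{eq:free}, and it splits because $\KK^G$ has countable coproducts. So the criterion applies.
\end{remark}

\end{document}
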